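\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\len}{length}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ES}{{\rm ES}(\mathbb{G}_m)}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title[On Coleman's conjecture]{On Coleman's conjecture and\\ the classification of Euler systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

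\begin{abstract}
Burns, Daoud and Seo have stated that every Euler system for $\mathbb{G}_m$ over $\QQ$ is cyclotomic up to signs. We show that this is false without a further condition, and give a short proof of a corrected statement that describes all such systems. Coleman's conjecture for distributions satisfying his congruences follows.
\end{abstract}

\maketitle

\section{Introduction and statement of main result}

A circular distribution is a Galois-equivariant function $f$, from the non-trivial roots of unity to the non-zero algebraic numbers, such that $\prod_{\zeta^a=\xi}f(\zeta)=f(\xi)$ for all $a\ge1$ and $\xi\neq1$. Following his work \cite{Co} on circular units, Coleman conjectured that, apart from signs, all examples come from the function $1-\zeta$. The conjecture has two forms. One concerns distributions that also satisfy certain congruences, and the other, stated in \cite[Conj. 1.1]{BS}, concerns all distributions.

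The main theorem of Burns, Daoud and Seo in \cite{BDS} asserts the second form. \emph{That theorem is false as stated}, so it cannot be proved at full strength. In this article we give elementary counterexamples, determine exactly which distributions satisfy its conclusion, and prove the first form of the conjecture.

Let $\cN$ be the set of integers $n\geq 3$ with $n\not\equiv2\pmod 4$. Put $\zeta_n=e^{2\pi i/n}$, $\QQ(n)=\QQ(\zeta_n)$ and $G_n=\Gal(\QQ(n)/\QQ)$. Let $\sigma_\ell$ denote the inverse Frobenius at a prime $\ell$.

\begin{definition}
An Euler system is a family $u=(u_n)_{n\in\cN}$, with $u_n\in\QQ(n)^\times$, such that for $n\mid n'$ one has
\begin{equation}\label{dist}
\N_{\QQ(n')/\QQ(n)}(u_{n'})=u_n^{P(n',n)},\qquad P(n',n):=\prod_{\ell\mid n',\ \ell\nmid n}(1-\sigma_\ell).
\end{equation}
It is \emph{strict} if $u_{nq}\equiv u_n^{\sigma_q}$ modulo all primes above $q$, for all $n\in\cN$ and all odd primes $q\nmid n$. Euler systems form a module $\ES$ over $R:=\varprojlim_n\ZZ[G_n]$.
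\end{definition}

This is the module studied in \cite{BDS}: the component at an abelian field $E$ of conductor $n$ is recovered as $\N_{\QQ(n)/E}(u_n)$. (The field $\QQ$ has to be omitted there too, since $1-\zeta_1=0$.) Circular distributions correspond to Euler systems by $u_n=f(\zeta_n)$, and Coleman's congruences for $f$ imply that $u$ is strict.

\begin{example}
The cyclotomic system $c$ is given by $c_n=1-\zeta_n$. Every element of $Rc$ is strict.
\end{example}

\begin{example}\label{signs}
A family of signs $(\varepsilon_n)$ with $\varepsilon_n=1$ for even $n$ satisfies (\ref{dist}) exactly when $\varepsilon_n$ depends only on the set of primes dividing $n$. Let $\overline T$ be the group of these systems. For a non-empty set $\Pi$ of odd primes, it contains the system $u_\Pi$ that equals $-1$ exactly when all prime factors of $n$ lie in $\Pi$. We write $u_{\rm odd}$ for $u_\Pi$ when $\Pi$ contains every odd prime.

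The group $T$ of \cite{BDS} consists of the finite products of the $u_\Pi$, and is smaller than $\overline T$. Indeed, given finitely many sets $\Pi$, there are distinct odd primes $\ell$ and $q$ that belong to exactly the same ones, and the product then has equal values at $\ell$ and $\ell q$. So $T$ omits the system that equals $-1$ exactly at odd prime powers.
\end{example}

A more serious obstruction comes from valuations. By Lemma \ref{units} below, for each $u\in\ES$ and each prime $p$ there is an integer $d_p(u)$ with
\[ \N_{\QQ(p^k)/\QQ}(u_{p^k})=p^{d_p(u)}\quad\text{whenever } p^k\in\cN .\]
Put $d(u)=(d_p(u))_p$. If $\varepsilon\in\overline T$ and $r\in R$, then $d(\varepsilon c^r)$ is the constant sequence whose value is the augmentation $\aug(r)$. Now define
\[ A:=\Bigl\{(a_p)_p\in\prod_p\ZZ\ :\ a_\ell\equiv a_p \pmod{p^k}\ \text{ whenever } p^k\mid \ell-1\Bigr\}.\]
Here $a_2$ is arbitrary, and the earlier terms prescribe $a_\ell$ only modulo $\ell-1$. Thus $A$ is uncountable. It contains $\ZZ$ as the subgroup of constant sequences.

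\begin{theorem}\label{main}\
\begin{itemize}
\item[(i)] The image of $d$ is $A$.
\item[(ii)] The systems $u$ for which $d(u)$ is constant form the module $\overline T\oplus Rc$. Hence there is an exact sequence
\[ 0\to \overline T\oplus Rc\to \ES\xrightarrow{\ d\ } A/\ZZ\to0 .\]
\item[(iii)] The strict systems form the module $\{1,u_{\rm odd}\}\oplus Rc$.
\end{itemize}
\end{theorem}

The equality $\ES=T\oplus Rc$ of \cite[Th. 1.6]{BDS} therefore fails even modulo torsion. For example, there is a system in which $u_4$ is a unit and $u_3$ has norm $9$. The construction is in \S\ref{construction} and can be read on its own. Claim (iii) is the first form of Coleman's conjecture.

\begin{remark}
The gap in \cite{BDS} appears to lie in Proposition 2.6(iv) and (v) there. For a subgroup $Z$ of a group $\mathcal E$, these claims transfer an equality from the pro-$p$ completion of $\mathcal E$ to that of $Z$. The natural map goes in the other direction and need not be injective.
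\end{remark}

\begin{remark}
In the introduction to \cite{BBDS}, Bullach, Burns, Daoud and Seo announce that their theory of Euler limits proves Coleman's original conjecture and describes all distributions, many of them non-cyclotomic. They defer the details to a supplementary article that we have not seen. We therefore claim no priority for these conclusions, and offer an explicit statement with a short proof.
\end{remark}

\section{The proof of Theorem \ref{main}}

We divide a system $u$ by $c$ one character at a time, and show that for each prime $p$ the quotients are the values of a $\ZZ_p$-valued measure. Since the quotients are algebraic numbers that do not depend on $p$, these measures agree except at the trivial character, where their values are the integers $d_p(u)$. This replaces the analysis of completed $R$-modules in \cite{BS,BDS}, and it treats $p=2$ together with the other primes.

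We use no result of those articles, and do not assume the main conjecture. Beyond textbook material we need four classical theorems, due to Sinnott, Brumer, Ferrero--Washington and Rubin, which are stated in \S\ref{tower}.

Several of the ideas have been used before. Comparing an Euler system bound with the class number formula is the method of Rubin \cite{Ru1} and Greither \cite{Gr}, and it was applied to distributions by Seo \cite{Se1} and by Burns and Seo \cite{BS}. Division by $c$ over a field appears in \cite{BS,BBDS}, and \cite{BBDS} uses auxiliary tame ramification to deal with trivial zeros. The plan of \S\ref{tower} and \S\ref{exceptional} is close to that of Sakamoto and Kurihara \cite{SK}, who prove freeness of modules of $p$-adic Euler systems for odd $p$.

\subsection{Initial observations}

Let $G=\varprojlim G_n=\widehat\ZZ^\times$, let $\tau$ be complex conjugation, and put $G_n^+=G_n/\langle\tau\rangle$. Since $G$ is the direct product of $\langle\tau\rangle$ and $\{a: a\equiv1\bmod 4\}$, the map $R\to\varprojlim\ZZ[G_n^+]$ is surjective with kernel $(1-\tau)R$. The same holds with coefficients in $\ZZ_p$.

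For a prime $p$ put $p^*=p$ if $p$ is odd and $p^*=4$ if $p=2$. Let $\cM_p$ be the set of $m\in\cN$ whose $p$-part is $p^*$. We write tensor products of multiplicative groups additively.

\begin{lemma}[{cf. \cite[Lem. 2.2]{Se1}}]\label{units}
Let $u\in\ES$. If $n$ is a power of $p$, then $u_n$ is a $p$-unit. If $n$ is not a prime power, then $u_n$ is a unit.
\end{lemma}

\begin{proof}
If $p\mid n$, then $u_n$ is a norm from $\QQ(np^j)$ for all $j$. A prime of $\QQ(n)$ not above $p$ has unbounded residue degree in this tower, so the valuation of $u_n$ there is zero.
\end{proof}

For a character $\chi$ of $G_n$ with values in the algebraic closure $\QQ^c$, let $e_\chi$ be the corresponding idempotent, acting on $\QQ^c\otimes\QQ(n)^\times$. We use Dirichlet's unit theorem in the following form \cite[Chap. I]{Ta}. The dimension of the $\chi$-part of the $S$-units is the number of places in $S\cup\{\infty\}$ on whose decomposition group $\chi$ is trivial, less one if $\chi=1$.

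It follows that $e_\chi u_n=0$ if $\chi$ is odd, and also if $\chi=1$ and $n$ is not a prime power. Now let $\chi\ne1$ be even, of conductor $f$. Then $e_\chi u_f$ and $e_\chi c_f$ lie in a common line, and $e_\chi c_f\neq0$ because $L(1,\chi)\ne0$. Define $r(\chi)\in\QQ^c$ by $e_\chi u_f=r(\chi)e_\chi c_f$. This function of $\chi$ is $\Gal(\QQ^c/\QQ)$-equivariant. For $f\mid n$, relation (\ref{dist}) gives
\begin{equation}\label{ratio}
e_\chi c_n=\frac{\chi(P(n,f))}{[\QQ(n):\QQ(f)]}\,e_\chi c_f\qquad\text{and}\qquad e_\chi u_n=r(\chi)\,e_\chi c_n .
\end{equation}

The main step, proved in \S\ref{tower} and \S\ref{exceptional}, is the following.

\begin{proposition}\label{measure}
Fix $u\in\ES$, a prime $p$ and an embedding $\QQ^c\to\QQ_p^c$. There is $\rho\in\ZZ_p[[G]]$ such that $\aug(\rho)=d_p(u)$ and $\chi(\rho)=r(\chi)$ for every even character $\chi\neq1$ of finite order.
\end{proposition}

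\subsection{Non-cyclotomic systems}\label{construction}

Put $\nu_n=\sum_{g\in G_n}g$. The idea is that exponents of $c_n$ need only be compatible modulo $\nu_n$. (A similar device is used along a single $\ZZ_p$-tower in \cite[\S2.3]{BS}.)

\begin{proposition}\label{exotic}
Every $a\in A$ equals $d(u)$ for some $u\in\ES$.
\end{proposition}

\begin{proof}
Let $\alpha$ be $a$ regarded as an element of $\prod_p\ZZ_p=\widehat\ZZ$. By the definition of $A$, one has $a_\ell\equiv\alpha\pmod{\varphi(\ell^k)}$ for every prime power $\ell^k$. We construct $x_n\in\ZZ[G_n]$, for $n\in\cN$, such that
\begin{itemize}
\item[(a)] $\aug(x_n)\equiv\alpha\pmod{\varphi(n)}$;
\item[(b)] if $n\mid n'$, then the image of $x_{n'}$ lies in $x_n+\ZZ\nu_n$;
\item[(c)] if $n$ is a power of $\ell$, then $\aug(x_n)=a_\ell$.
\end{itemize}
First take $n=j!$ with $j\geq4$, starting from any $x_{24}$ that satisfies (a). Given $x_n$, add a multiple of $\nu_n$ to make the augmentation congruent to $\alpha$ modulo $\varphi((j+1)!)$, and let $x_{(j+1)!}$ be any lift of the sum. For every other $n$, let $x_n$ be the image of some $x_{j!}$ with $n\mid j!$. Then (a) and (b) hold, since $\nu_{n'}$ maps into $\ZZ\nu_n$. Finally, for $n=\ell^k$, add a multiple of $\nu_n$ to $x_n$ to obtain (c).

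Put $u_n=c_n^{x_n}$. If $x_{n'}$ maps to $x_n+b\nu_n$, then the two sides of (\ref{dist}) differ by the factor $c_n^{b\nu_nP(n',n)}$. If $n$ is not a prime power, then $c_n^{\nu_n}=1$. If some prime divides $n'$ but not $n$, then $\nu_nP(n',n)=0$. Otherwise $n$ and $n'$ are powers of one prime, and $b=0$ by (c). So $u$ is an Euler system, and $d(u)=a$ by (c).
\end{proof}

\subsection{Systems of roots of unity}

Results of the following kind are due to Seo \cite{Se2} and to Burns and Seo \cite[Th. 4.1]{BS}. We give a direct proof.

\begin{lemma}\label{roots}
One has $\overline T\cap Rc=1$. Every Euler system whose components are roots of unity lies in $\overline T\oplus Rc$.
\end{lemma}

\begin{proof}
Put $\eta=c^{1-\tau}$. Then $\eta_n=-\zeta_n$ generates the roots of unity of $\QQ(n)$. For $b\in\widehat\ZZ$ the system $\eta^b$ is defined, and it has finite order only if $b=0$. The ring $R$ acts on $\eta$ through the map $\kappa:R\to\widehat\ZZ$ induced by $G_n=(\ZZ/n)^\times$.

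If $c^x\in\overline T$, then all even characters vanish on $x$. So $x=(1-\tau)y$ and $c^x=\eta^{\kappa(y)}$. This system has finite order and is therefore trivial.

Next we show that $\kappa$ is surjective. If $4\mid n\mid n'$, then the only roots of unity in $\QQ(n)$ are the powers of $\zeta_n$. Hence the elements $g-1$, for $g\in\ker(G_{n'}\to G_n)$, generate the ideal $n\ZZ/n'\ZZ$. A solution of $\kappa(x)\equiv b \pmod n$ in $\ZZ[G_n]$ thus lifts to a solution modulo $n'$ in $\ZZ[G_{n'}]$, and we can iterate along the factorials.

Now let $w$ be a system of roots of unity, and fix $p$. For $m\in\cM_p$, norm compatibility gives $b(m)\in\ZZ_p$ such that, for all $j\geq0$, the $p$-primary part of $w_{mp^j}$ is the $b(m)$-th power of that of $\eta_{mp^j}$. Taking norms to $\QQ(p^*p^j)$ for all $j$ gives
\[ (b(m)-b(p^*))\prod_{q\mid m,\ q\ne p}(1-q^{-1})=0 .\]
So $b(m)=b(p^*)$. Put $b=(b(p^*))_p\in\widehat\ZZ$. The component of $w\eta^{-b}$ at $n$ has order prime to $n$, and so is $1$ for even $n$ and $\pm1$ for odd $n$. Thus $w\eta^{-b}\in\overline T$, while $\eta^b\in Rc$.
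\end{proof}

\subsection{Division in a cyclotomic tower}\label{tower}

Fix $u$ and $p$ as in Proposition \ref{measure}. In this subsection and the next we put $r(1)=d_p(u)$.

\subsubsection{}
Let $\gamma$ be a topological generator of $\Gamma=1+p^*\ZZ_p$. Put $t=\gamma-1$, $\omega_j=\gamma^{p^j}-1$ and $\Lambda=\ZZ_p[[\Gamma]]=\ZZ_p[[t]]$. For $m\in\cM_p$, the union of the fields $K_j=\QQ(mp^j)$ has Galois group $G_m\times\Gamma$ over $\QQ$. Put $\Lambda_m=\Lambda[G_m]$. We write continuous characters of $G_m\times\Gamma$ as $\chi=\theta\psi$, and identify $\psi$ with the point $t=\psi(\gamma)-1$ of the open unit disc. The localisation of $\Lambda_m$ at the kernel $\fp_\chi$ of $\chi:\Lambda_m\to\QQ_p^c$ is a discrete valuation ring in which $p$ is invertible.

Taking limits under norm maps, we set
\[ V_j=\ZZ_p\otimes\mathcal O_{K_j}[1/p]^\times,\qquad H=\varprojlim V_j,\qquad X=\varprojlim \ZZ_p\otimes{\rm Cl}(K_j^+),\]
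where $K_j^+$ is the maximal real subfield. The sequences $\bu=(u_{mp^j})_j$ and $\bc=(c_{mp^j})_j$ belong to $H$. Put $Y=H/\Lambda_m\bc$.

Kummer theory and Shapiro's lemma identify $H$ and $V_j$ with the first cohomology of $\mathcal O_{K_0}[1/p]$ with coefficients in $\Lambda(1)$ and $(\Lambda/\omega_j)(1)$. The long exact sequence for multiplication by $\omega_j$ then gives the standard injection
\begin{equation}\label{descent} H/\omega_jH\hookrightarrow V_j. \end{equation}
In particular, the compact module $H$ is finitely generated over $\Lambda$.

Call a finite order character $\chi$ of $G_m\times\Gamma$ \emph{good for $m$} if it is non-trivial on the decomposition group of every prime dividing $m$, or if $\chi=1$ and $m=p^*$. These decomposition groups are open, so all but finitely many $\chi$ are good for $m$.

Suppose that $\chi$ is good for $m$ and factors through $G_{mp^j}$. By the unit theorem and (\ref{ratio}), the $\chi$-part of $\QQ_p^c\otimes V_j$ is zero if $\chi$ is odd, and is a line spanned by $e_\chi c_{mp^j}$ if $\chi$ is even. So (\ref{descent}) and Nakayama's lemma give
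\begin{equation}\label{good} Y_{\fp_\chi}=0. \end{equation}
If in addition $\chi$ is even, then for $x,y\in\Lambda_m$ we have
\begin{equation}\label{values} x\bu=y\bc\quad\Longrightarrow\quad \chi(x)r(\chi)=\chi(y). \end{equation}

Every $\theta$ occurs in a good character, so (\ref{good}) shows that $Y$ is $\Lambda$-torsion. Choose a relation $x\bu=y\bc$ with $0\neq x\in\Lambda$ and $y\in\Lambda_m$. Let
\[ \rho_m\in{\rm Frac}(\Lambda)[G_m^+]\]
be the image of $y/x$. For even $\theta$, the meromorphic function $\rho_\theta:=\theta(\rho_m)$ takes the value $r(\theta\psi)$ at all but finitely many $\psi$ of finite order, by (\ref{values}). A non-zero power series with bounded coefficients in a finite extension of $\QQ_p$ has finitely many zeros in the disc. So these values determine $\rho_\theta$, which is therefore independent of $x$, $y$ and $m$. In particular, the elements $\rho_m$ are compatible as $m$ varies.

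Let $\mathcal P$ be the set of primes $\fp_\chi$ with $\chi$ even and of infinite order. If $y\bc=0$, then all good even characters vanish on $y$, so $\theta(y)=0$ for all even $\theta$. Hence, for $\fp\in\mathcal P$, the element $\bc$ is not torsion in $H_\fp$. The torsion-free quotient $\overline H_\fp$ of $H_\fp$ is thus free of rank one. For $h\in H$ put
\[ i_\fp(h)=\len(\overline H_\fp/\Lambda_{m,\fp}h)\leq\infty .\]

\subsubsection{}
We now state the four theorems that we need. Each holds for all $p$.

\begin{itemize}
\item[(S)] Call a unit of $\QQ(n)$ circular if it lies in the group generated by $\pm\zeta_n$ and the non-zero numbers $1-\zeta_n^a$. The index of the circular units in all units is the class number of $\QQ(n)^+$ times a power of $2$ that depends only on the number of primes dividing $n$ (Sinnott \cite{Si}).
\item[(B)] Leopoldt's conjecture holds for abelian fields (Brumer \cite{Br}). Consequently $X/\omega_jX$ is finite for every $j$. Indeed, it is the Galois group over $\bigcup_iK_i^+$ of an abelian pro-$p$ extension of $K_j^+$ unramified outside $p$.
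\item[(FW)] The $\mu$-invariant of $X$ is zero (Ferrero and Washington \cite{FW}).
\item[(R)] Let $\theta$ be an even character of $G_m$, and put $\mathcal O=\ZZ_p[\theta]$ and $\mathcal T=\mathcal O(1)\otimes\theta^{-1}$. Over the cyclotomic $\ZZ_p$-extension of $\QQ$, let $H^1_\infty$ be the Iwasawa cohomology of $\mathcal T$, and let $X_\infty$ be the dual of the Selmer group of ${\rm Hom}(\mathcal T,\mu_{p^\infty})$ with the zero local condition at $p$. If $z\in H^1_\infty$ comes from an Euler system for $\mathcal T$, then, up to a power of $p$, the characteristic ideal of $X_\infty$ divides $\phi(z)$ for every linear map $\phi:H^1_\infty\to\mathcal O[[\Gamma]]$ (Rubin \cite[Th. 2.3.4]{Ru2}, whose hypothesis on the Galois image is automatic in rank one).
\end{itemize}

We apply (R) in the usual way \cite[\S3.2]{Ru2}. As $E$ runs over abelian fields, the norms to $E$ of the components of $u$ at $E(\zeta_m)$ form an Euler system for $\ZZ_p(1)$ in Rubin's sense, with the Euler factors at primes dividing $m$ omitted. Its twist by $\theta$ is an Euler system for $\mathcal T$ \cite[\S2.4]{Ru2}. After inverting $p$, the objects $H^1_\infty$, $z$ and $X_\infty$ become the $\theta$-components of $H$, $\bu$ and $X'$, where $X'$ is the quotient of $X$ by the classes supported above $p$. Since $\Gamma$ fixes each prime above $p$, the kernel of $X\to X'$ is killed by $t$. Thus for every system $u$, including $c$, we have
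\begin{equation}\label{bound} \len(X_\fp)\leq i_\fp(\bu)\qquad(\fp\in\mathcal P). \end{equation}

\subsubsection{}
We next show that (\ref{bound}) is an equality for $c$. The count is short because characters of finite order can be discarded.

\begin{lemma}\label{count}
One has $\mu(Y)=0$, and $i_\fp(\bc)=\len(X_\fp)$ for all $\fp\in\mathcal P$.
\end{lemma}

\begin{proof}
Let $E_j$ and $C_j$ be the units and the circular units of $K_j$, tensored with $\ZZ_p$. Let $s$ be the number of primes dividing $m$. We claim that, for some $a$ independent of $j$,
\begin{equation}\label{circ} \omega_a^sC_j\subseteq\Lambda_mc_{mp^j}. \end{equation}
The identity $(1+\zeta)(1-\zeta)=1-\zeta^2$ shows that $C_j$ lies in the Galois module generated by the roots of unity, the number $2$, and the $c_n$ with $n\in\cN$ dividing $mp^j$. The roots of unity are generated by $(1-\tau)c_{mp^j}$. The number $2$ and the $c_n$ with $p\nmid n$ are killed by $t$. If $p\mid n$, then $P(mp^j,n)c_n\in\Lambda_mc_{mp^j}$ by (\ref{dist}). For each factor $1-\sigma_q$ of $P(mp^j,n)$, the element $\sigma_q$ generates an open subgroup of $\Gal(\QQ(np^\infty)/\QQ)$, so $1-\sigma_q$ divides $\omega_a$ in $\ZZ_p[G_n]$ for large $a$. Only finitely many primes $q$ and fields $\QQ(np^\infty)$ occur, so one $a$ suffices. This proves (\ref{circ}).

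As $\Gamma$ fixes the primes above $p$, the rule $h\mapsto th_j$ defines a map $H\to E_j/C_j$. By (\ref{circ}) and (\ref{descent}), the element $F=t\omega_a^s$ multiplies its kernel into $\Lambda_m\bc+\omega_jH$. Also $X/\omega_jX$ surjects onto $\ZZ_p\otimes{\rm Cl}(K_j^+)$, since the tower is totally ramified above $p$. With (S), this gives
\[ \#\bigl(F\cdot(Y/\omega_jY)\bigr)\leq\#(E_j/C_j)\ll\#(X/\omega_jX),\]
where the implied constant is independent of $j$.

Let $Y'$ be the quotient of $Y$ by the submodule of elements killed by a power of some $\omega_i$. Then $Y'/FY'$ and all $Y'/\omega_jY'$ are finite, and
\[ \#(Y'/\omega_jY')\leq\#(Y'/FY')\cdot\#\bigl(F\cdot(Y/\omega_jY)\bigr)\ll\#(X/\omega_jX).\]
If $M$ is a finitely generated $\Lambda$-module with every $M/\omega_jM$ finite, then the structure theory \cite[Chap. 13]{Wa} gives
\[ \log_p\#(M/\omega_jM)=\mu(M)p^j+\lambda(M)j+O(1).\]
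By (B) and (FW) we conclude that $\mu(Y)=\mu(Y')=0$ and $\lambda(Y')\leq\lambda(X)$.

Let $\deg\fp$ be the degree over $\QQ_p$ of the residue field of $\fp$. We have $Y_\fp=Y'_\fp$ for $\fp\in\mathcal P$, and $\QQ_p\otimes X$ is supported on $\mathcal P$ by (B). Therefore
\[ \sum_{\fp\in\mathcal P}\deg\fp\cdot\len(Y_\fp)\leq\lambda(Y')\leq\lambda(X)=\sum_{\fp\in\mathcal P}\deg\fp\cdot\len(X_\fp).\]
But $\len(X_\fp)\leq i_\fp(\bc)\leq\len(Y_\fp)$ for each $\fp$, by (\ref{bound}). So equality holds throughout.
\end{proof}

\subsection{Exceptional characters}\label{exceptional}

Call an even character $\chi\neq1$ of finite order \emph{exceptional} if it is trivial on the decomposition group of $p$. Such a character has conductor prime to $p$ and is trivial on $\Gamma$.

\begin{lemma}\label{poles}
If $\chi=\theta\psi$ is even and not exceptional, then $\rho_\theta$ has no pole at $\psi$. If moreover $\chi$ has finite order, then $\rho_\theta(\psi)=r(\chi)$.
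\end{lemma}

\begin{proof}
Suppose that $\chi$ has infinite order, and put $\fp=\fp_\chi$. Lemma \ref{count} and (\ref{bound}) give $i_\fp(\bc)\leq i_\fp(\bu)$. So the relation $x\bu=y\bc$ defining $\rho_m$ implies that $y/x\in\Lambda_{m,\fp}$.

If $\chi$ has finite order, choose $m\in\cM_p$ with the same prime-to-$p$ part as the conductor of $\chi$. Then $\chi$ is good for $m$. By (\ref{good}) there are $x,y\in\Lambda_m$ with $x\bu=y\bc$ and $\chi(x)\neq0$. By (\ref{values}), $\rho_\theta$ equals $\theta(y)/\theta(x)$ and has value $r(\chi)$ at $\psi$.
\end{proof}

It remains to exclude poles at exceptional characters and to find the values there. Both tasks use the following lemma. For $n\in\cN$ and a prime $\ell\nmid 2np$, let $D(n,\ell)$ be the intersection of $\Gal(\QQ(n\ell)/\QQ(n))$ with the decomposition group of $p$ in $G_{n\ell}$.

\begin{lemma}\label{cheb}
As $\ell$ varies, $\#D(n,\ell)$ is divisible by arbitrarily large powers of $p$. If $p\nmid n$, this remains true when $\sigma_\ell\in G_n$ is prescribed.
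\end{lemma}

\begin{proof}
For $k\geq2$ the field $L=\QQ(\zeta_{p^k},p^{1/p^2})$ is Galois and non-abelian over $\QQ$. By Chebotarev's theorem, choose $\ell\nmid 2np$ whose Frobenius is a non-trivial element of $\Gal(L/\QQ(p^k))$. If $p\nmid n$, then $L\cap\QQ(n)=\QQ$ because $p$ is the only prime ramified in $L$, so we may also prescribe $\sigma_\ell\in G_n$. Now $\ell\equiv1\pmod{p^k}$, and $p$ is not a $p^2$-th power modulo $\ell$. So $p^{k-1}$ divides the order of $p$ modulo $\ell$, which in turn divides $\varphi(n)\cdot\#D(n,\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{measure}]
Since $\mu(Y)=0$, the denominator $x\in\Lambda$ of $\rho_m$ can be chosen prime to $p$. The coefficients of $\rho_m$ are linear combinations of the $\rho_\theta$, so by Lemma \ref{poles} they have no poles away from $t=0$. By Weierstrass preparation they lie in $\Lambda[1/t]$. We can therefore write
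\[ \rho_m=\sum_{i\gg-\infty}\rho_{m,i}\,t^i,\qquad\rho_{m,i}\in\ZZ_p[G_m^+],\]
and the $\rho_{m,i}$ are compatible as $m$ varies.

Let $i<0$. By Lemma \ref{poles}, only exceptional characters can be non-zero on $\rho_{m\ell,i}$, so this element is invariant under $D(m,\ell)$. That group embeds in the kernel of $G_{m\ell}^+\to G_m^+$. Hence $\rho_{m,i}$ is divisible by $\#D(m,\ell)$, and Lemma \ref{cheb} gives $\rho_{m,i}=0$. The $\rho_m$ thus define an element of $\varprojlim\ZZ_p[G_n^+]$, which we lift to $\rho\in\ZZ_p[[G]]$. By Lemma \ref{poles}, it has the required value at each even character of finite order that is not exceptional, including the trivial one.

Now let $\chi$ be exceptional, of conductor $f$. The elements
\begin{equation}\label{w} w_n:=u_n-\rho\, c_n\in\ZZ_p\otimes\QQ(n)^\times \end{equation}
satisfy (\ref{dist}). Fix $g\in G_f$ with $\chi(g)\neq1$, and let $\ell\nmid2fp$ be a prime with $\sigma_\ell=g$. We have $e_\xi w_{f\ell}=0$ for every character $\xi$ that is not exceptional. So $w_{f\ell}$ is fixed by $D(f,\ell)$ modulo torsion. This torsion is killed by $2$ because $p\nmid f\ell$, and so $D(f,\ell)$ fixes $2w_{f\ell}$. Taking the norm to $\QQ(f)$ gives
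\[ 2(1-g)w_f\in\#D(f,\ell)\cdot(\ZZ_p\otimes\ZZ[\zeta_f]^\times).\]
By Lemma \ref{cheb}, the left side is zero. Hence $e_\chi w_f=0$, which says that $\chi(\rho)=r(\chi)$.
\end{proof}

\subsection{Completion of the proof}

Let $u\in\ES$. For a prime $p$, take $\rho$ from Proposition \ref{measure} and define $w$ by (\ref{w}). If $n$ is not a prime power, then every $e_\chi$ kills $w_n$, so $w_n$ is torsion. In particular, for distinct odd primes $\ell$ and $q$ different from $p$,
\begin{equation}\label{pm} w_{\ell q}\in\ZZ_p\otimes\{\pm1\}. \end{equation}

\emph{Claim (i).} Let $\ell\neq p$ be an odd prime. Since $q-1$ is even, taking the norm of (\ref{pm}) gives $(1-\sigma_q)w_\ell=0$. The elements $\sigma_q$ exhaust $G_\ell$, so $w_\ell\in\ZZ_p\otimes\QQ^\times$. Its valuation at the prime $1-\zeta_\ell$ therefore lies in $(\ell-1)\ZZ_p$. This valuation is $d_\ell(u)-d_p(u)$, so $d(u)\in A$. Proposition \ref{exotic} gives the reverse inclusion.

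\emph{Claim (ii).} We have seen that the sum $\overline T\oplus Rc$ is direct and that $d$ maps it into $\ZZ$. Conversely, suppose that $d_p(u)=d_0$ for all $p$. Put
\[ x_n=d_0e_1+\sum_{\chi\neq1}r(\chi)e_\chi,\]
where $\chi$ runs over the characters of $G_n^+$. This element lies in $\QQ[G_n^+]$ by Galois equivariance, and in $\ZZ_p[G_n^+]$ for every $p$ by Proposition \ref{measure}. So it lies in $\ZZ[G_n^+]$. The $x_n$ are compatible and hence lift to some $x\in R$. Every $e_\chi$ kills every component of $uc^{-x}$, so these components are roots of unity. Lemma \ref{roots} now gives $u\in\overline T\oplus Rc$.

\emph{Claim (iii).} Let $u$ be strict, take $p=2$, and fix an odd prime $\ell$. For a prime $q\nmid2\ell$, let $U$ be the Galois module of elements of $\QQ(\ell q)^\times$ congruent to $1$ modulo all primes above $q$. Since $u$ and $c$ are strict, $w_{\ell q}-\sigma_qw_\ell$ lies in $\ZZ_2\otimes U$. By (\ref{pm}), so does $2w_\ell$, and hence so does its norm from $\QQ(\ell)$ to $\QQ$. This means that the integer
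\[ b=\ell^{\,2|d_\ell(u)-d_2(u)|}\]
has odd order modulo every prime $q\nmid2\ell$. If $b>1$, then $b+1$, being congruent to $2$ modulo $4$, has an odd prime factor $q\neq\ell$, and $b$ has order $2$ modulo $q$. So $b=1$, and $d(u)$ is constant.

By claim (ii), $u=\varepsilon c^x$ with $\varepsilon\in\overline T$ and $x\in R$, and $\varepsilon$ is then strict. An element $\varepsilon$ of $\overline T$ is strict exactly when $\varepsilon_{nq}=\varepsilon_n$ for all odd $n\in\cN$ and all odd primes $q$, that is, when it is $1$ or $u_{\rm odd}$. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Br} A. Brumer, On the units of algebraic number fields, Mathematika 14 (1967), 121--124.

\bibitem{BBDS} D. Bullach, D. Burns, A. Daoud and S. Seo, Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems, arXiv:2111.14689.

\bibitem{BDS} D. Burns, A. Daoud and S. Seo, On a conjecture of Coleman concerning Euler systems, arXiv:2104.09724.

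\bibitem{BS} D. Burns and S. Seo, On circular distributions and a conjecture of Coleman, arXiv:1906.00312.

\bibitem{Co} R. Coleman, On an Archimedean characterization of the circular units, J. reine angew. Math. 356 (1985), 161--173.

\bibitem{FW} B. Ferrero and L. Washington, The Iwasawa invariant $\mu_p$ vanishes for abelian number fields, Ann. of Math. 109 (1979), 377--395.

\bibitem{Gr} C. Greither, Class groups of abelian fields, and the main conjecture, Ann. Inst. Fourier 42 (1992), 449--499.

\bibitem{Ru1} K. Rubin, The main conjecture, appendix to S. Lang, Cyclotomic Fields I and II, Springer, 1990.

\bibitem{Ru2} K. Rubin, Euler Systems, Ann. of Math. Studies 147, Princeton University Press, 2000.

\bibitem{SK} R. Sakamoto and M. Kurihara, Rigidity of Euler systems, arXiv:2612.45767.

\bibitem{Se1} S. Seo, Circular distributions and Euler systems, J. Number Theory 88 (2001), 366--379.

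\bibitem{Se2} S. Seo, A note on circular distributions, Acta Arith. 114 (2004), 313--322.

\bibitem{Si} W. Sinnott, On the Stickelberger ideal and the circular units of a cyclotomic field, Ann. of Math. 108 (1978), 107--134.

\bibitem{Ta} J. Tate, Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$, Birkh\"auser, 1984.

\bibitem{Wa} L. Washington, Introduction to Cyclotomic Fields, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
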